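\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gon}{G^{\mathrm{on}}}
\newcommand{\Goff}{G^{\mathrm{off}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
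\DeclareMathOperator{\pr}{pr}
\title{The sharp rate of stability of the optimal filter for smooth chaotic signals in small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how fast the optimal filter forgets its prior when the signal is an orbit of a diffeomorphism $f$. For uniformly hyperbolic $f$, Olja\v{c}a, Kuna and Br\"ocker proved exponential forgetting, at a guaranteed rate which degenerates as the observations become precise. We determine the true rate in this limit, and we remove uniform hyperbolicity. Let $f$ be $C^\infty$ with an ergodic SRB measure, and let a function satisfying Takens' embedding condition be observed in additive noise of size $\sigma$. For Lipschitz priors and test functions, the exponent of forgetting converges, as $\sigma\to0$, to the smallest modulus of a Lyapunov exponent. Matching upper and lower bounds are obtained for all H\"older classes. In particular, the filter is exponentially stable for small $\sigma$ whenever no Lyapunov exponent vanishes. No mixing property, dominated splitting or Markov structure is assumed.
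\end{abstract}

\tableofcontents

\section{Introduction}

In optimal filtering, a hidden signal $X_n$ has to be inferred from the observations $Y_k$ made up to time $n$. The conditional law of $X_n$ can be computed recursively, but the recursion needs a prior, and the correct prior is rarely available. The filter is called \emph{stable} if the effect of this choice dies out. The speed at which this happens tells us how much of the observation record is relevant, and it governs how numerical errors accumulate.

For random signals, stability is usually derived from mixing of the signal~\cite{AZ,vH1} or from observability~\cite{vH2}. Less is known for deterministic signals $X_n=f(X_{n-1})$. For linear dynamics, the collapse of the Kalman filter onto the unstable and neutral subspace is controlled by the Lyapunov exponents~\cite{Boc,Gur}. For nonlinear dynamics, stability without a rate is proved in~\cite{RA} under strong observability conditions, and the accuracy of the filter is studied in~\cite{PJCB,SS}. Br\"ocker and Del Magno~\cite{BD} obtained exponential stability for expanding maps.

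The closest earlier work is that of Olja\v{c}a, Kuna and Br\"ocker~\cite{OKB}. They consider a uniformly hyperbolic attractor and a log-Lipschitz likelihood. Their main theorem says that the filter, started from a log-H\"older density, approaches the filter started in the infinite past at some exponential rate $\tilde\beta>0$. The rate comes from the projective diameter of a cone. Their bound on this diameter grows with the Lipschitz constant of the log-likelihood, so the guaranteed rate tends to zero with the noise level. The cones are built from the uniform stable foliation.

Here we identify the best rate for small noise, for a much larger class of dynamics. Our assumptions, stated fully in Section~\ref{sec:results}, are as follows.
\begin{enumerate}
\item The map $f$ is a $C^\infty$ diffeomorphism of a compact manifold, and the law of $X_0$ is an ergodic SRB measure with Lyapunov exponents $\lambda_1,\dots,\lambda_d$.
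\item The observations are $Y_n=H(X_n)+\sigma\xi_n$, where a delay map of $H$ is an embedding and the noise has a regular density, for instance a Gaussian one.
\end{enumerate}
Put $\chi=\min_i|\lambda_i|$. For Lipschitz priors and test functions, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the following.
\begin{enumerate}
\item If $0<\beta<\chi$ and $\sigma$ is small, the conclusions of the main theorem of~\cite{OKB} hold with rate $\beta$, both forwards and in the pullback sense.
\item If $\beta>\chi$ and $\sigma$ is small, they fail with rate $\beta$.
\end{enumerate}
The first statement covers every $C^\infty$ surface diffeomorphism with an ergodic SRB measure of positive entropy, such as the H\'enon attractors of~\cite{BY} and the examples of~\cite{Ka}. To our knowledge, the value of the rate is new even for Anosov diffeomorphisms. Remark~\ref{rem:scope} explains what is not covered.

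As in~\cite{AZ}, we estimate an exterior product of two unnormalised filters. We decompose the filter into weighted discs and differences of nearby weighted discs, in the spirit of the norms of~\cite{GL,DL}. If a disc follows the signal over a long block of time and is transversal to the contracting directions, then the filter acts on it as an operator of rank one, up to a relative error given by the Lyapunov exponents. The main difficulty is that the posterior also charges orbits which leave the signal and return, and these may return through a tangency. We show that orbits which follow the signal most of the time cannot spend much time near tangency. If they could, they would provide a description of the signal shorter than its entropy allows. This is a finite-time version of Ruelle's counting argument~\cite{Ru}, and it uses Yomdin's theory~\cite{Y83,Y87}. Related uses of that theory appear in~\cite{BCS,Bu24,BOB}.

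Section~\ref{sec:filter} sets up the filter and Section~\ref{sec:results} states the results. Section~\ref{sec:atoms} contains the dynamical estimates. Stability is proved in Section~\ref{sec:upper}, and optimality in Section~\ref{sec:lower}.

\section{Nonlinear filtering}\label{sec:filter}

Let $M\subset\R^D$ be a compact $d$-dimensional $C^\infty$ submanifold without boundary, with the induced metric and normalised volume $m$. Let $f$ be a diffeomorphism of $M$ with an ergodic invariant probability $\mu$, and let $H:M\to\R^{d'}$. We take $X_0$ with law $\mu$ and put
\[
X_n=f^n(X_0),\qquad Y_n=H(X_n)+\sigma\xi_n,\qquad n\in\mathbb Z .
\]
The $\xi_n$ are independent of each other and of $X_0$, with density $e^{-V}$. Thus $(X_n,\xi_n)$ is stationary and ergodic.

We write the likelihood as
\[
g_n(z)=\exp\big(\bar v-V(\sigma^{-1}(Y_n-H(z)))\big),\qquad \bar v=\E V(\xi_0).
\]
The constant $\bar v$ does not affect the filter, and it makes $\E\log g_n(X_n)=0$. The unnormalised filter operators act on signed measures by
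\[
\cL_n\nu=g_n\cdot f_*\nu,\qquad \cL_{a,b}=\cL_b\cdots\cL_{a+1}.
\]
The total mass of $\cL_{a,b}\nu$ is
\[
Z_{a,b}(\nu)=\int L_{a,b}\,d\nu,\qquad L_{a,b}(z)=\prod_{i=1}^{b-a}g_{a+i}(f^iz).
\]
The filter started at time $a$ from the prior $\nu$ is $\pi_{a,b}[\nu]=\cL_{a,b}\nu/Z_{a,b}(\nu)$. A density $\phi$ is identified with the measure $\phi m$. The filter started in the infinite past is
\[
\mu_n=\mathbb P(X_n\in\cdot\mid Y_i,\ i\le n).
\]
By Bayes' formula it is covariant, that is, $\mu_b=\pi_{a,b}[\mu_a]$.

A \emph{window} is a pair of integers $a\le0\le b$, and $n=b-a$ is its length. A statement holds \emph{for long windows} if, almost surely, it holds for all windows whose length exceeds some random threshold. For an integrable stationary ergodic sequence, averages over long windows converge to the mean, and the maximum over the window is $o(n)$.

Fix exponents $\alpha,\alpha'\in(0,1]$. We write $\|\cdot\|_\alpha$ for the H\"older norm, which is the Lipschitz norm if $\alpha=1$. Probability measures are compared in the metric
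\[
\dist(\pi,\pi')=\sup\{|\pi(\psi)-\pi'(\psi)|:\|\psi\|_{\alpha'}\le1\}.
\]

\section{Assumptions and statement of main result}\label{sec:results}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item The map $f$ is $C^\infty$. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ of $\mu$ satisfy Pesin's formula, and the entropy is positive:
\[
h:=h_\mu(f)=\sum_{\lambda_i>0}\lambda_i>0 .
\]
\item The map $H$ is $C^\infty$, and $x\mapsto(H(fx),\dots,H(f^{n_0}x))$ is an embedding for some $n_0$.
\item The function $V$ is $C^3$ with bounded second and third derivatives, and $V(y)/\log|y|\to\infty$ as $|y|\to\infty$.
\end{enumerate}
\end{assumption}

Item~1 says that $\mu$ is an SRB measure with a positive exponent~\cite{LY}. Ruelle's inequality for $f^{-1}$ shows that there is also a negative exponent. Item~2 holds for generic pairs $(f,H)$, even if $d'=1$~\cite{Ta}. By item~3, the density $e^{-V}$ and its first two derivatives decay faster than any power. In particular $\xi_0$ has all moments. Moreover,
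\begin{equation}\label{eq:g}
\|g_n\|_{C^1}\le C_\sigma,\qquad |\log g_n|\le C_\sigma(1+|\xi_n|^2),\qquad \operatorname{Lip}(\log g_n)\le C_\sigma(1+|\xi_n|).
\end{equation}
So the likelihood is of the type considered in~\cite{OKB}. Define
\[
\chi_u=\min_{\lambda_i\ge0}\lambda_i,\qquad \chi_s=\min_{\lambda_i<0}|\lambda_i|,\qquad \chi=\min(\chi_u,\chi_s),
\]
and
\[
\beta_*=\min(\alpha\chi_u,\ \alpha'\chi_s).
\]
Let $\cP$ be the set of priors $\phi\ge1$ with $\|\phi\|_\alpha\le3$. Assumption~\ref{ass} is in force from now on.

\begin{theorem}\label{thm:upper}
Let $0<\beta<\beta_*$. There is $\sigma_0>0$ such that, for each $\sigma<\sigma_0$, the following holds almost surely. For every $\alpha$-H\"older $\phi\ge0$ which is positive on $\supp\mu$, there is $n_1$ such that
\[
\dist(\pi_{a,b}[\phi],\mu_b)\le e^{-\beta(b-a)}\qquad\text{whenever }a\le0\le b,\quad b-a\ge n_1 .
\]
The same $n_1$ can be used for all $\phi\in\cP$.
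\end{theorem}

The cases $a=0$ and $b=0$ are the forward and pullback statements of~\cite{OKB}. By approximation, both also hold without a rate for continuous test functions.

\begin{theorem}\label{thm:lower}
Let $\beta>\beta_*$, where $\beta_*=0$ is allowed. There is $\sigma_0>0$ such that, for each $\sigma<\sigma_0$, almost surely
\[
D_n:=\sup_{\phi\in\cP}\dist(\pi_{0,n}[\phi],\mu_n)\ge e^{-\beta n}\qquad\text{for all large }n .
\]
Furthermore, for almost every realisation there are a prior $\phi\in\cP$ and an $\alpha'$-H\"older function $\psi$, both independent of $n$, with
\[
\limsup_{n\to\infty}e^{\beta n}\,|\pi_{0,n}[\phi](\psi)-\mu_n(\psi)|=\infty .
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $\tau>0$ and all sufficiently small $\sigma$, almost surely
\[
-\beta_*-\tau\le\liminf_{n\to\infty}\tfrac1n\log D_n\le\limsup_{n\to\infty}\tfrac1n\log D_n\le-\beta_*+\tau .
\]
In particular, the filter has a positive rate of stability which is uniform over all small $\sigma$ if and only if no Lyapunov exponent vanishes.
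\end{corollary}

\begin{remark}\label{rem:scope}
Neither small noise nor observability can be omitted from Theorem~\ref{thm:upper}. Let $M=\mathbb T^2\times\{0,1\}$ and $f(x,i)=(Ax,1-i)$, where $A$ is a hyperbolic automorphism, and let $\mu=m$. Consider priors which give different weights to the two components. If $H$ is constant, these weights are never forgotten. For any $H$ and $\sigma\ge1$, one observation changes their log-odds by at most $C(1+|\xi_n|)/\sigma$. The rate is therefore at most $C/\sigma$.

Our results do not contain the theorem of~\cite{OKB}, which allows $C^2$ maps, any noise level and uninformative observations. We also leave open whether, under Assumption~\ref{ass} with $\chi>0$, some positive rate exists for every $\sigma$.
\end{remark}

\section{Hyperbolic dynamics and atoms}\label{sec:atoms}

Constants $C,C_0,C_1,\dots$ depend only on $M,f,\mu,H,V,\alpha,\alpha'$. Further dependence is shown by a subscript, as in $C_\sigma$.

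\subsection{Lyapunov charts and Bowen balls}

For small $\tau>0$ and a window $(a,b)$, put
\[
\fB=\{z: d(f^iz,X_{a+i})\le e^{-5\tau n}\text{ for }0\le i\le n\}.
\]
By~\eqref{eq:g} and the law of large numbers, for long windows
\begin{equation}\label{eq:L}
\sup_{\fB}|\log L_{a,b}|=o(n).
\end{equation}
The next lemma allows zero exponents. Its first item is a familiar volume estimate, see~\cite{DWY}. The proof uses $h$ only as the sum of the positive exponents, so the lemma also applies to $f^{-1}$.

\begin{lemma}\label{lem:bowen}
Let $j$ be the number of nonnegative exponents. For small $\tau$, long windows, all $y\in M$ and all $r\in(0,1]$:
\begin{enumerate}
\item $m(\fB)\ge e^{-(h+C\tau)n}$;
\item $m(\fB\cap f^{-n}B(y,r))\le r^je^{-(h-C\tau)n}$;
\item $f^n(\fB\cap B(y,re^{-\chi_un}))$ is covered by $r^{1-j}e^{C\tau n}$ balls of radius $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lyapunov charts~\cite{LY}. There is a measurable $l\ge1$ with $l(f^{\pm1}x)\le e^\tau l(x)$, and almost every $x$ is the centre of an $l(x)$-bi-Lipschitz chart defined on the ball of radius $1/l(x)$. In these charts $f$ is a block diagonal linear map plus a $\tau$-Lipschitz map. The block of an exponent $\lambda$ stretches vectors by factors in $[e^{\lambda-\tau},e^{\lambda+\tau}]$.

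Along a long window, $l\le e^{2\tau n}$. Hence the charts distort lengths and volumes by at most $e^{C\tau n}$, and orbits from $\fB$ stay well inside them. Using a cutoff, extend the maps to $\R^d$ with $C\tau$-Lipschitz nonlinear parts.

Split the coordinates as $(w,s)\in\R^i\times\R^{d-i}$, where $\lambda_i>\lambda_{i+1}$. The cone $|s|\le|w|$ is forward invariant for differences of orbits. Outside it, $|s|$ grows by a factor at most $e^{\lambda_{i+1}+C\tau}$ per step. So the difference $(w_t,s_t)$ of two orbits satisfies
\begin{equation}\label{eq:cone}
|s_t|\le\max\big(|w_t|,\ e^{(\lambda_{i+1}+C\tau)t}|s_0|\big).
\end{equation}
Each plane $s_0=\text{const}$ is mapped onto $1$-Lipschitz graphs. On such a plane, $w_0\mapsto w_n$ is a diffeomorphism whose Jacobian is within a factor $e^{C\tau n}$ of $e^{(\lambda_1+\dots+\lambda_i)n}$.

For item~1, let $i$ be the number of positive exponents, so that $w$ is expanded inside the cone. An orbit with $|s_0|,|w_n|\le r$ then has norm at most $re^{C\tau n}$ at all times. Take $r=e^{-C'\tau n}$ with $C'$ large, and integrate over $s_0$. For item~2, take $i=j$ and integrate over $s_0$ again.

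For item~3, let $i\le j-1$ be the number of exponents larger than $\chi_u$. If $i=0$, there is no coordinate $w$ and~\eqref{eq:cone} still holds. Divide the range of $w_n$ into $Cr^{-i}$ cubes of side $r$. By~\eqref{eq:cone}, the part of the image over each cube has diameter at most $re^{C\tau n}$.
\end{proof}

\subsection{Regular blocks and the likelihood}

For the rest of this section assume $\chi>0$, and let $k$ be the number of positive exponents. We choose four parameters, each depending on the preceding ones: a small $\eta$, a small $\eps\ll\eta^2$, a large integer $\ell$, and a small $\sigma$. Put
\[
F=f^\ell,\qquad \delta=e^{\eps\ell}\sigma,\qquad \kappa=e^{-\chi\ell/2},\qquad \delta_t=\kappa^t\delta\quad(t=0,1,\dots).
\]
Until the end of the proof of Proposition~\ref{prop:cross}, $o(1)$ refers to $\sigma\to0$ with $\eta,\eps,\ell$ fixed.

\emph{Coordinates of scale $\delta_t$} at a point are normal coordinates divided by $\delta_t$. In such coordinates, $F$ is an affine map plus $o(1)$ in every $C^q$ norm on bounded sets. Likewise, moving the centre by a bounded amount is a Euclidean motion plus $o(1)$. These errors are uniform in $t$ and in the centre. Tangent vectors at nearby points are compared by parallel transport.

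Consider a block of $\ell$ time steps. Let $x$ be the signal at its start, and relabel its noise variables $\xi_1,\dots,\xi_\ell$. The block is \emph{regular} if:
\begin{enumerate}
\item[(R1)] the $i$-th singular value of $DF(x)$ lies in $[e^{(\lambda_i-\eps)\ell},e^{(\lambda_i+\eps)\ell}]$ for each $i$;
\item[(R2)] $|Df^i(x)v|\le e^{\eps\ell}\big(e^{-\chi i}|v|+e^{-\chi(\ell-i)}|DF(x)v|\big)$ for all $v$ and $0\le i\le\ell$;
\item[(R3)] $|\xi_t|\le\ell$ and $|\sum_{i\le t}(V(\xi_i)-\bar v)|\le\eps\ell$ for $1\le t\le\ell$.
\end{enumerate}
For large $\ell$ this has probability at least $1-\eps$, by Oseledets' theorem and the law of large numbers. For (R2), split $v$ into stable and unstable components, and estimate the latter backwards from time $\ell$.

By the ergodic theorem, there is almost surely a residue class modulo $\ell$ along which irregular blocks have frequency at most $\eps$. We use this grid of blocks. If a long window contains $N$ complete blocks, at most $2\eps N$ of them are irregular. Let $x_0,\dots,x_N$ be the signal at their endpoints. Over block $j$ the filter acts by $\nu\mapsto F_*(G_j\nu)$, where $G_j$ is the function $L_{a,b}$ of that block.

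For a regular block, use orthonormal frames of singular vectors at $x_j$ and $x_{j+1}$. Then $DF(x_j)$ is the map $A(w,s)=(U^{-1}w,Ss)$ on $\R^k\times\R^{d-k}$, and
\begin{equation}\label{eq:US}
\|U\|\le e^{(-\chi_u+\eps)\ell},\qquad \|S\|\le e^{(-\chi_s+\eps)\ell},\qquad |\det U|\le e^{(-h+d\eps)\ell}.
\end{equation}
Also, at every point within $20\delta$ of $x_j$,
\begin{equation}\label{eq:wedge}
\|{\wedge^k}DF\|\le2e^{(h+d\eps)\ell},\qquad \|{\wedge^i}DF\|\le2e^{(h-\chi+d\eps)\ell}\quad(i\ne k).
\end{equation}

\begin{lemma}\label{lem:lik}
In all coordinates of scale $\delta_t$ we have $\|G_j\|_{C^2}\le e^{C\ell}$. If the block is regular, then $G_j=\Gon+\Goff$ with $\|\Gon\|_{C^2}\le e^{C\ell}$ and $\|\Goff\|_{C^2}\le e^{-\ell/\eps^2}$. In the coordinates of scale $\delta$ at $x_j$, the function $\Gon$ is supported in $\{(Uu,s):|u|,|s|\le1/2\}$, and
\[
\Gon(Uu,s)=G^s(s)G^u(u)+R(s,u).
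\]
Here $G^s,G^u$ are supported in balls of radius $1/2$ about $0$, and
\[
\|G^s\|_{C^2},\ \|G^u\|_{C^2}\le e^{C\eps\ell},\qquad \|R\|_{C^2}\le e^{(-\chi+C\eps)\ell}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the chain rule, since $e^{-V}$ and its first two derivatives are bounded and $\delta/\sigma=e^{\eps\ell}$.

Let $\zeta$ denote a smooth cutoff equal to $1$ on the ball of radius $1/4$ and supported in the ball of radius $1/2$. Put $\Gon(Uu,s)=\zeta(u)\zeta(s)G_j(Uu,s)$. If $z\in\supp\Goff$, then $d(z,x_j)\ge\delta/5$ or $d(Fz,x_{j+1})\ge\delta/5$. By the embedding assumption,
\[
|H(f^iz)-H(f^ix_j)|\ge\delta/C
\]
for some $i$ among the first or last $n_0$ steps of the block. In the $i$-th factor of $G_j$, the argument of $V$ therefore has norm at least $e^{\eps\ell}/C-\ell$. Since $e^{-V}$ and its first two derivatives decay faster than any power, the bound on $\Goff$ follows for large $\ell$.

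For $|s|,|u|\le1$ we have $\log G_j(Uu,s)=W(s,u)+o(1)$ in $C^2$, where
\[
W(s,u)=\sum_{i=1}^\ell\big(\bar v-V(\xi_i+P_is+P_i'u)\big)
\]
and $P_is+P_i'u=-e^{\eps\ell}D(H\circ f^i)(x_j)(Uu,s)$. By (R2) and~\eqref{eq:US},
\[
\|P_i\|\le e^{4\eps\ell-\chi i},\qquad \|P_i'\|\le e^{4\eps\ell-\chi(\ell-i)}.
\]
The terms with $i$ within $5\eps\ell/\chi$ of either end are each at most $C$. Every other term is within $C\ell e^{-\eps\ell}$ of $\bar v-V(\xi_i)$. So (R3) gives $W\le C\eps\ell$ and $W(0,0)\ge-\eps\ell$. The first two derivatives of $W$ are at most $e^{C\eps\ell}$.

Because $D^2V$ and $D^3V$ are bounded, the mixed difference $W(s,u)-W(s,0)-W(0,u)+W(0,0)$ has $C^2$ norm at most
\[
C\sum_i\|P_i\|\|P_i'\|(1+\|P_i\|+\|P_i'\|)\le e^{(-\chi+C\eps)\ell}.
\]
Take $G^s(s)=\zeta(s)e^{W(s,0)}$ and $G^u(u)=\zeta(u)e^{W(0,u)-W(0,0)}$.
\end{proof}

\subsection{Definition of atoms}

Let $\mathbb B\subset\R^k$ be the closed ball of radius $2$.

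\begin{definition}
A \emph{disc} of level $t$ with centre $p$ is a map $\Phi:\mathbb B\to M$ such that, in coordinates of scale $\delta_t$ at $p$, we have $\|\Phi-I\|_{C^3}\le\kappa$ for a linear isometry $I:\R^k\to\R^d$. We call $I$ its \emph{frame}. An \emph{atom} of level $t$ is a signed measure together with a representation of one of the following two kinds:
\begin{align*}
\text{single:}&\quad \fa=\Phi_*(\rho\,du), & \|\fa\|&=\|\rho\|_\alpha;\\
\text{double:}&\quad \fa=\Phi_*(\rho\,du)-\Phi'_*(\rho\,du), & \|\fa\|&=\|\rho\|_{C^2}\|\Phi-\Phi'\|_{C^2}^{\alpha'}.
\end{align*}
Here $\rho$ is a real function on $\R^k$ supported in the unit ball. The discs $\Phi,\Phi'$ have level $t$ and share their centre and frame, and norms are taken in their coordinates. We call $\|\fa\|$ the \emph{size} of $\fa$.
\end{definition}

In both cases
\begin{equation}\label{eq:pair}
|\fa(\psi)|\le C\|\fa\|\,\|\psi\|_{\alpha'} .
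\end{equation}

Fix a partition of $M$ into \emph{cells} of diameter at most $\delta$, such that each ball of radius $\delta$ meets at most $C$ cells. Let $Q_j$ be the cell of $x_j$. In each cell $Q$ which contains a point satisfying (R1), choose one such point $x_Q$. The \emph{reference plaque} $\Delta_Q$ is the image under $\exp_{x_Q}$ of the ball of radius $3\delta$ in the span of the $k$ leading right singular vectors of $DF(x_Q)$. It is important that $\Delta_Q$ depends only on the cell.

\subsection{Action of the filter on atoms}

The first estimate is crude but always available.

\begin{lemma}\label{lem:crude}
There is a constant integer $t_0$ with the following property. Let $\fa$ have level $t$, and let $\|G\|_{C^2}\le1$ in its coordinates. Then $F_*(G\fa)$ is a finite sum of atoms of level $t+t_0$, of total size at most $e^{C\ell}\|\fa\|$. Each of their discs lies in the image under $F$ of a disc of $\fa$.
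\end{lemma}

\begin{proof}
In coordinates of scale $\delta_t$, the map $F\Phi$ has $C^3$ norm at most $e^{C_0\ell}$, and its derivative has singular values at least $e^{-C_0\ell}$. For $|u_0|\le1$, choose a linear map $T$ of $\R^k$ such that $D(F\Phi)(u_0)T$ is an isometry. Put $\theta(u)=u_0+\kappa^{t_0}Tu$.

In coordinates of scale $\delta_{t+t_0}$ at $F\Phi(u_0)$, the second and third derivatives of $F\Phi\theta$ are at most $\kappa^{t_0}e^{4C_0\ell}+o(1)$. If $t_0$ is a large constant, then $\theta(\mathbb B)\subset\mathbb B$ and $F\Phi\theta$ is within $\kappa/2$ of an isometry in $C^3$. The unit ball has a partition of unity subordinate to the sets $\theta(\{|u|\le1\})$, with at most $e^{C\ell}$ members of $C^2$ norm at most $e^{C\ell}$. This proves the lemma for single atoms.

For a double atom, we have $\|F\Phi\theta-F\Phi'\theta\|_{C^2}\le e^{C\ell}\|\Phi-\Phi'\|_{C^2}$ in the new coordinates. Take $C_1$ large. If $\|\Phi-\Phi'\|_{C^2}\ge e^{-C_1\ell}$, split $\fa$ into two single atoms, which multiplies the size by at most $Ce^{C_1\ell}$. Otherwise $F\Phi'\theta$ is a disc with the same centre and frame as $F\Phi\theta$, since its second and third derivatives obey the bound above. Now $G\fa$ is the sum of the double atom with density $\rho\cdot G\circ\Phi'$ and the single atom on $\Phi$ with density $\rho\cdot(G\circ\Phi-G\circ\Phi')$. Both have size at most $C\|\fa\|$. Apply the partition of unity to each.
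\end{proof}

Suppose now that block $j$ is regular and that a disc of $\fa$ meets $\supp\Gon$. Then the discs of $\fa$ lie within $10\delta$ of $x_j$. We call $\fa$ \emph{transversal} if its frame satisfies
\[
\|{\wedge^k}(AI)\|\ge e^{(h-\eta)\ell}.
\]
By~\eqref{eq:wedge}, this holds as soon as $DF$ expands $k$-volume by at least $e^{(h-\eta/2)\ell}$ on one tangent plane of one disc of $\fa$.

\begin{lemma}\label{lem:sharp}
Let $\fa$ be transversal and of level $t$.
\begin{enumerate}
\item If $t\ge1$, then $F_*(\Gon\fa)$ is a finite sum of atoms of level $t-1$, of total size at most $e^{C\ell}\|\fa\|$.
\item If $t=0$, then $F_*(\Gon\fa)=c(\fa)\fr_j+\sum_i\fa_i$. This is a finite sum of atoms of level $0$, the single atom $\fr_j$ does not depend on $\fa$, and
\[
\|c(\fa)\fr_j\|\le e^{(-h+C\eta)\ell}\|\fa\|,\qquad \sum_i\|\fa_i\|\le e^{(-h-\beta_*+C\eta)\ell}\|\fa\| .
\]
\end{enumerate}
Each new disc lies in the image under $F$ of a disc of $\fa$ or, in case~2 only, in $F(\Delta_{Q_j})$.
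\end{lemma}

\begin{proof}
If $t=0$, use coordinates of scale $\delta$ at $x_j$ and $x_{j+1}$. If $t\ge1$, use coordinates of scale $\delta_t$ at the centre $p$ and at $Fp$, with the transported singular frames. In both cases $F=\Psi\circ A$ on bounded sets, where $\Psi=\mathrm{id}+o(1)$ in $C^3$. Each disc of $\fa$ is $y+I+O(\kappa)$ in $C^3$, with a common $|y|\le20$.

\emph{Passage to graphs.} Let $\pr(w,s)=w$. Transversality and (R1) give $|\det(\pr I)|\ge e^{-2\eta\ell}$, and hence $\|(\pr I)^{-1}\|\le e^{2\eta\ell}$. Since $\kappa\ll e^{-2\eta\ell}$, the maps $\pr\Phi$ and $\pr\Phi'$ are invertible, and their inverses have $C^3$ norm at most $e^{C\eta\ell}$. The inverses are both defined on the ellipsoid $\pr(y+I\{|u|\le1.8\})$, where they differ in $C^2$ by at most $e^{C\eta\ell}\|\Phi-\Phi'\|_{C^2}$. This ellipsoid contains the $e^{-3\eta\ell}$-neighbourhood of the projected supports.

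Write $[\gamma,\varrho]$ for the measure $\psi\mapsto\int\psi(w,\gamma(w))\varrho(w)\,dw$. A single atom becomes $[\gamma,\varrho]$. A double atom becomes
\[
[\gamma,\varrho]-[\gamma',\varrho']=[\gamma,\varrho-\varrho']+\big([\gamma,\varrho']-[\gamma',\varrho']\big),
\]
and the change of variables formula gives
\[
\|\gamma-\gamma'\|_{C^2}\le e^{C\eta\ell}\|\Phi-\Phi'\|_{C^2},\qquad
\|\varrho-\varrho'\|_{C^1}\le e^{C\eta\ell}\|\rho\|_{C^2}\|\Phi-\Phi'\|_{C^2}.
\]
It is therefore enough to treat two cases, in which all graphs have $C^3$ norm at most $e^{C\eta\ell}$:
\begin{enumerate}
\item[(I)] $[\gamma,\varrho]$, with $\|\varrho\|_\alpha\le e^{C\eta\ell}\|\fa\|$;
\item[(II)] $[\gamma,\varrho]-[\gamma',\varrho]$, with $\|\varrho\|_{C^2}\|\gamma-\gamma'\|_{C^2}^{\alpha'}\le e^{C\eta\ell}\|\fa\|$.
\end{enumerate}
We have $A_*(\Gon[\gamma,\varrho])=[\tilde\gamma,\tilde\varrho]$, where
\[
\tilde\gamma(u)=S\gamma(Uu),\qquad \tilde\varrho(u)=|\det U|\,\varrho(Uu)\,\Gon(Uu,\gamma(Uu)).
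\]
In case~(II), define $\tilde\gamma',\tilde\varrho'$ from $\gamma'$ in the same way. The image is then
\begin{equation}\label{eq:II}
[\tilde\gamma,\tilde\varrho-\tilde\varrho']+\big([\tilde\gamma,\tilde\varrho']-[\tilde\gamma',\tilde\varrho']\big).
\end{equation}

\emph{The case $t\ge1$.} At scale $\delta_{t-1}$ the new graph is $u\mapsto\kappa S\gamma(Uu/\kappa)$. Since $\|U\|/\kappa\le e^{(-\chi/2+\eps)\ell}$, it is defined on the $3$-neighbourhood of the supports. Its $C^3$ norm is at most $\kappa e^{(-\chi+C\eta)\ell}$, and the same holds for $\gamma'$. Cut the densities by a partition of unity of unit scale, apply $\Psi$ and recentre. This gives at most $e^{C\ell}$ atoms of level $t-1$ with horizontal frames, each of size at most $e^{C\ell}\|\fa\|$.

\emph{The case $t=0$.} The new densities are supported in $|u|\le1/2$. Unless they vanish, $U\mathbb B$ lies in the ellipsoid above. On $\mathbb B$,
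\[
\|\tilde\gamma\|_{C^3}\le e^{(-\chi_s+C\eta)\ell}\ll\kappa,\qquad \|\tilde\gamma-\tilde\gamma'\|_{C^2}\le\|S\|\,\|\gamma-\gamma'\|_{C^2}.
\]
So $\Psi$ maps these graphs to discs of level $0$ with centre $x_{j+1}$ and horizontal frame. It changes sizes by a bounded factor.

Because of the gap in the singular values, $\Delta_{Q_j}$ is horizontal up to $o(1)$. It contains a graph $\gamma_0$ over $|w|\le1$ with $\|\gamma_0\|_{C^3}\le C$. Put
\[
\tilde\gamma_0(u)=S\gamma_0(Uu),\qquad \fr_j=\Psi_*[\tilde\gamma_0,G^u].
\]

In case~(I) let $\varrho_*=\varrho\cdot G^s\circ\gamma$. Lemma~\ref{lem:lik} gives $\tilde\varrho=cG^u+\varrho_1$, where $c=|\det U|\varrho_*(0)$ and
\[
\varrho_1(u)=|\det U|\Big((\varrho_*(Uu)-\varrho_*(0))G^u(u)+\varrho(Uu)R(\gamma(Uu),u)\Big).
\]
On $\mathbb B$ we have $\|\varrho_*(U\cdot)-\varrho_*(0)\|_\alpha\le C\|U\|^\alpha\|\varrho_*\|_\alpha$. Using~\eqref{eq:US} and $\beta_*\le\chi$, we obtain
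\[
|c|\le e^{(-h+C\eta)\ell}\|\fa\|,\qquad \|\varrho_1\|_\alpha\le e^{(-h-\beta_*+C\eta)\ell}\|\fa\|.
\]
The required decomposition is
\[
[\tilde\gamma,\tilde\varrho]=c[\tilde\gamma_0,G^u]+c\big([\tilde\gamma,G^u]-[\tilde\gamma_0,G^u]\big)+[\tilde\gamma,\varrho_1].
\]
Its middle term is a double atom of size at most $|c|e^{(-\alpha'\chi_s+C\eta)\ell}$.

In case~(II), the double atom in~\eqref{eq:II} has size at most $|\det U|\|S\|^{\alpha'}e^{C\eta\ell}\|\fa\|$, as required. The single atom in~\eqref{eq:II} is decomposed as in case~(I), now with $\varrho_*=\varrho\cdot(G^s\circ\gamma-G^s\circ\gamma')$ and with $R(\gamma(Uu),u)-R(\gamma'(Uu),u)$ in place of $R(\gamma(Uu),u)$. The $C^2$ bounds on $G^s$ and $R$ give $C^1$ bounds on these differences with a factor $\|\gamma-\gamma'\|_{C^1}$. So the same estimates hold.
\end{proof}

Atoms with zero density are always discarded. When either lemma is applied with $\Gon$, each remaining atom has its centre within $3\delta$ of $F(\supp\Gon)$, or at $x_{j+1}$. Its discs therefore lie within $10\delta$ of $x_{j+1}$.

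\subsection{Orbits which follow the signal}

We need two results of Yomdin. The first is his reparametrisation lemma~\cite{Y87}, in the form given by Gromov~\cite{Gr}. The second is his quantitative Sard theorem~\cite{Y83}, see also~\cite{Bu11}.

\begin{proposition}\label{prop:yomdin}
Let $g:[0,1]^d\to\R^D$ be $C^q$, with derivatives of orders $1,\dots,q$ bounded by $B\ge1$.
\begin{enumerate}
\item The preimage of any unit ball is covered by the images of at most $C_qB^{d/q}$ maps $\theta:[0,1]^d\to[0,1]^d$ of class $C^q$, such that the derivatives of orders $1,\dots,q$ of $\theta$ and $g\theta$ are bounded by $1$.
\item Let $\Lambda_1\ge\dots\ge\Lambda_d\ge1$. Consider the set where, for every $i$, the $i$-th singular value of $Dg$ is at most $\Lambda_i$. Its image is covered by $C_qB^{d/q}\Lambda_1\cdots\Lambda_d$ unit balls.
\end{enumerate}
\end{proposition}

Rounding singular values up to powers of $2$ in item~2, we find that for $\Lambda\ge1$
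\begin{equation}\label{eq:sard}
g\big(\{\max\nolimits_i\|{\wedge^i}Dg\|\le\Lambda\}\big)\quad\text{is covered by}\quad C_qB^{d/q}(2+\log B)^d\Lambda\quad\text{unit balls.}
\end{equation}

\begin{definition}\label{def:chain}
Let $\cO\subset\{0,\dots,N-1\}$ omit at most $3\eps N$ indices, and suppose that $x_j$ satisfies (R1) for $j\in\cO$. A \emph{chain} is a sequence $z_0,\dots,z_N$ in $M$ such that:
\begin{enumerate}
\item for $j\in\cO$, both $d(z_j,x_j)$ and $d(z_{j+1},x_{j+1})$ are at most $10\delta$;
\item for each $j$, either $z_{j+1}=Fz_j$, or $j\in\cO$ is declared a \emph{restart} and $z_{j+1}\in F(\Delta_{Q_j})$.
\end{enumerate}
Define sets $K_j\subset T_{z_j}M$ as follows. The set $K_0$ is the unit ball. After a restart, $K_{j+1}$ is the unit ball in the tangent plane of $F(\Delta_{Q_j})$. Otherwise $K_{j+1}$ is the intersection of $DF(z_j)K_j$ with the unit ball. A step $j\in\cO$ is \emph{weak} if it is not a restart and
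\[
|DFv_1\wedge\dots\wedge DFv_k|<e^{(h-\eta/4)\ell}\qquad\text{for all }v_1,\dots,v_k\in K_j .
\]
\end{definition}

\begin{proposition}\label{prop:weak}
For long windows, every chain, for every admissible $\cO$, has fewer than $\eta N$ weak steps.
\end{proposition}

\begin{proof}
Call a word $(Q_0,\dots,Q_N)$ \emph{exceptional} if it is the itinerary of some $F$-orbit $x_0,\dots,x_N$ which admits a chain with at least $\eta N$ weak steps. We first count these words.

A \emph{patch} is a $C^q$ map $\Theta:[0,1]^d\to M\subset\R^D$ whose derivatives of orders $1,\dots,q$ are bounded by $\delta$. For small $\delta$, the map $g=\delta^{-1}F\Theta$ satisfies Proposition~\ref{prop:yomdin} with $B=e^{C\ell}$, where $C$ does not depend on $q$. Take $q$ to be a large multiple of $1/\eps$. For large $\ell$, the factor $C_qB^{d/q}(2+\log B)^d$ is then at most $e^{\eps\ell}$.

Given a chain, we choose patches $\Theta_j$ and parameters $y_j$ such that
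\begin{equation}\label{eq:patch}
\Theta_j(y_j)=z_j,\qquad \delta^{-1}D\Theta_j(y_j)(\text{unit ball})\subset K_j .
\end{equation}
Take $\Theta_0$ from a fixed finite family covering $M$. If $j$ is not a restart, take $\Theta_{j+1}=F\Theta_j\theta$. Here $\theta$ is supplied by Proposition~\ref{prop:yomdin}(1) for a ball containing $z_{j+1}$, taken from a fixed cover of $M$ by $\delta$-balls of bounded multiplicity. The bounds $\|D\theta\|\le1$ and $\|D\Theta_{j+1}\|\le\delta$ preserve~\eqref{eq:patch}.

At a restart, do the same after replacing $\Theta_j$ by one of $C$ fixed patches which cover $\Delta_{Q_j}$ and take values in a slightly larger plaque. Again~\eqref{eq:patch} is preserved.

There are $C_\delta$ choices for $(Q_0,\Theta_0)$ and at most $4^N$ choices for the types of the steps. Given $(Q_j,\Theta_j)$, we bound the number of choices for $(Q_{j+1},\Theta_{j+1})$.
\begin{itemize}
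\item If $j\notin\cO$, there are at most $e^{C\ell}$ choices, since $F(Q_j)$ and the image of $F\Theta_j$ have diameter at most $e^{C\ell}\delta$.
\item If $j\in\cO$, then (R1) shows that $F(Q_j)$ meets at most $e^{(h+C\eps)\ell}$ cells. Given $Q_{j+1}$, the point $z_{j+1}$ lies in one of $C$ balls. This leaves at most $Ce^{\eps\ell}$ choices for $\Theta_{j+1}$.
\item If $j$ is weak, then $\max_i\|{\wedge^i}Dg(y_j)\|\le e^{(h-\eta/4)\ell}$. For $i=k$ this follows from~\eqref{eq:patch}, and for $i\ne k$ from~\eqref{eq:wedge}. By~\eqref{eq:sard}, the point $z_{j+1}$ lies in one of $e^{(h-\eta/4+\eps)\ell}$ balls of radius $\delta$ determined by $\Theta_j$. Since $x_{j+1}$ is within $10\delta$ of it, there are only $Ce^{(h-\eta/4+\eps)\ell}$ choices for $Q_{j+1}$. The count for $\Theta_{j+1}$ is unchanged.
\end{itemize}
As $\eps\ll\eta^2$, for large $N$ the number of exceptional words is at most
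\[
C_\delta\,e^{(h+C\eps-\eta^2/4)\ell N}\le e^{(h-2\eps)\ell N}.
\]

The measure $\mu$ has finitely many ergodic components for $F$, each of entropy $\ell h$. For small $\delta$, the partition into cells has entropy larger than $(h-\eps)\ell$ for each of them. Fix a component and a grid. Let $p_j$ be the conditional probability of the observed cell $Q_j$, given all earlier cells. The ergodic theorem gives
\[
p_0\cdots p_N\le e^{-(h-\eps)\ell N}
\]
for long windows. The left side is the conditional probability of the observed word, given the cells before $Q_0$. Hence, for a fixed window, the probability that this inequality holds and the word is exceptional is at most $e^{-\eps\ell N}$. Only $C_\ell N$ windows contain exactly $N$ blocks. The Borel--Cantelli lemma completes the proof.
\end{proof}

Steps which are not weak force the sets $K_j$ to become thin. For a $k$-plane $E$, put
\[
\vartheta(K,E)=\sup_{v\in K}d(v,E),\qquad \vartheta(K)=\min_E\vartheta(K,E).
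\]
At any step other than a restart, $\vartheta(K_{j+1},DF\,E)\le e^{C\ell}\vartheta(K_j,E)$. Thus also $\vartheta(K_{j+1})\le e^{C\ell}\vartheta(K_j)$.

\begin{lemma}\label{lem:thin}
Let $j\in\cO$ be neither weak nor a restart. Then $\vartheta(K_{j+1})\le\kappa\,\vartheta(K_j)$. If moreover $\vartheta(K_j,E)\le e^{-\eta\ell}$, then $DF(z_j)$ expands $k$-volume on $E$ by at least $e^{(h-\eta/2)\ell}$, and
\[
\vartheta(K_{j+1},DF\,E)\le\kappa\,\vartheta(K_j,E).
\]
\end{lemma}

\begin{proof}
Suppose $\vartheta(K_j,E)\le e^{-\eta\ell}$. Take $v_1,\dots,v_k\in K_j$ which violate the condition for weakness, and project them onto $E$. This changes their exterior product by at most $ke^{-\eta\ell}$, so~\eqref{eq:wedge} gives the volume bound. If $\mathbf e$ is a unit $k$-vector spanning $E$, then by~\eqref{eq:wedge} again
\[
d(DFv,DF\,E)=\frac{|{\wedge^{k+1}}DF(\mathbf e\wedge v)|}{|{\wedge^k}DF\,\mathbf e|}\le\kappa\,d(v,E).
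\]
This proves the last claim, and also the first if $\vartheta(K_j)\le e^{-\eta\ell}$. In the remaining case, note that $\vartheta(K_{j+1})$ is at most the $(k+1)$-st singular value of $DF(z_j)$. This is at most $2e^{(-\chi+\eps)\ell}\le\kappa e^{-\eta\ell}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The main estimate concerns the unnormalised filter.

\begin{proposition}\label{prop:cross}
Suppose $\chi>0$. For every small $\eta$ and all sufficiently small $\sigma$, the following holds for long windows. For all $\phi,\phi',\psi$,
\[
\big|(\cL_{a,b}\phi)(\psi)Z_{a,b}(\phi')-(\cL_{a,b}\phi')(\psi)Z_{a,b}(\phi)\big|
\le e^{-(2h+\beta_*-C\eta)n}\|\phi\|_\alpha\|\phi'\|_\alpha\|\psi\|_{\alpha'} .
\]
\end{proposition}

\begin{proof}
Absorb the incomplete block at the start of the window into $\phi,\phi'$. Absorb the one at the end into the test functions $\psi$ and $1$, calling the results $\psi_1,\psi_2$. By~\eqref{eq:g}, this multiplies norms by at most a constant $C_{\sigma,\ell}$. Each regular block splits into an \emph{on step}, with weight $\Gon$, and an \emph{off step}, with weight $\Goff$. Irregular blocks are not split.

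\emph{Step 1: the initial atoms.} Let $j_0=\lceil C_2\eta N\rceil$, where $C_2$ is fixed in Step~2. Expand the first $j_0$ blocks into on and off steps. This writes the image of $\phi$ as a sum of at most $2^{j_0}$ densities. If one of them, $\phi_1$, involves $\mathsf o$ off steps, then
\begin{equation}\label{eq:init}
\|\phi_1\|_\alpha\le C_\delta\,e^{C\ell j_0-\mathsf o\ell/\eps^2}\|\phi\|_\alpha .
\end{equation}
Let $t_1$ be a large constant multiple of $j_0$, and put $r=\delta_{t_1}$. Cut $\phi_1$ by a partition of unity subordinate to balls $B(p,r/2)$ of bounded overlap, keeping only the nonzero pieces. Define
\[
K(p)=\{v\in T_pM:|DF^{-i}(p)v|\le1\text{ for }0\le i\le j_0\},
\]
and let $E(p)$ attain $\vartheta(K(p))$. In normal coordinates at $p$, slice the piece by planes parallel to $E(p)$. This writes $\phi_1m$ as an integral of single atoms of level $t_1$, with integrated size at most $C\|\phi_1\|_\alpha$.

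The first two derivatives of $F^{-i}$, $i\le j_0$, are bounded by $e^{C\ell j_0}$. Our choice of $t_1$ therefore ensures two properties of any point $z$ on one of these discs. First, the backward orbit of $z$ stays within $\delta$ of that of a point of $\supp\phi_1$ for $j_0$ steps. Second, $K(z)\subset2K(p)$ and $K(p)\subset2K(z)$. If $E$ is the tangent plane of the disc at $z$, it follows that
\begin{equation}\label{eq:start}
\vartheta(K(z),E)\le4\vartheta(K(z))+C\kappa^{j_0}.
\end{equation}

From time $j_0$ onwards we decompose atoms block by block. We use Lemma~\ref{lem:sharp} for an on step of a transversal atom, and Lemma~\ref{lem:crude} in all other cases. An on step produces nothing if the discs miss $\supp\Gon$. A \emph{branch} consists of an initial atom, with its pattern of on and off steps, and of successive descendants up to time $N$. A step of a branch is \emph{sharp} if it uses Lemma~\ref{lem:sharp}(2).

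\emph{Step 2: a branch with at most $\eps N$ off steps has at most $C\eta N$ steps which are not sharp.} Let $\cO$ be its set of on steps. This omits at most $3\eps N$ indices.

Choose $z_N$ on a disc of the last atom and work backwards. If the disc containing $z_{j+1}$ lies in the image of a disc of the parent, put $z_j=F^{-1}z_{j+1}$. Otherwise the step is sharp and $z_{j+1}\in F(\Delta_{Q_j})$. In that case declare a restart, and choose any $z_j$ on a disc of the parent. For $j<j_0$ put $z_j=F^{-1}z_{j+1}$. By Step~1 and the observation following Lemma~\ref{lem:sharp}, this is a chain, and $K_{j_0}=K(z_{j_0})$.

Call a step \emph{bad} if it is weak or lies outside $\cO$. By Proposition~\ref{prop:weak}, at most $2\eta N$ steps are bad. Lemma~\ref{lem:thin} and the bound preceding it give
\[
\vartheta(K_{j_0})\le\kappa^{j_0}e^{C\eta\ell N}.
\]
For $j\ge j_0$, let $E_j$ be the tangent plane at $z_j$ of the chosen disc, and put $\vartheta_j=\vartheta(K_j,E_j)$. By~\eqref{eq:start}, $\vartheta_{j_0}\le C\kappa^{j_0}e^{C\eta\ell N}$.

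After a restart, $\vartheta_{j+1}=0$. At any other step, $E_{j+1}=DF\,E_j$. A bad step multiplies $\vartheta_j$ by at most $e^{C\ell}$. By Lemma~\ref{lem:thin}, the remaining steps do not increase it as long as $\vartheta_j\le e^{-\eta\ell}$. None of these constants depends on $C_2$. If $C_2$ is large, induction therefore gives, for large $N$,
\[
\vartheta_j\le C\kappa^{j_0}e^{C\eta\ell N}\le e^{-\eta\ell}\qquad(j_0\le j\le N).
\]

Consequently, at every step $j\ge j_0$ which is not bad, the atom is transversal. At a restart this holds by construction, and otherwise it follows from Lemma~\ref{lem:thin}. So at most $2\eta N$ steps use Lemma~\ref{lem:crude}, and each raises the level by $t_0$. Every use of Lemma~\ref{lem:sharp}(1) lowers the level by one, so there are at most $t_1+2t_0\eta N$ such uses. Including the first $j_0$ steps, at most $C\eta N$ steps are not sharp.

\emph{Step 3: cancellation.} For measures $\nu,\nu'$ at time $j$, put
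\[
\langle\nu,\nu'\rangle_j=(\cL\nu)(\psi_1)(\cL\nu')(\psi_2)-(\cL\nu)(\psi_2)(\cL\nu')(\psi_1),
\]
where $\cL$ is the full filter operator over blocks $j,\dots,N-1$. This form is bilinear and antisymmetric.

Start with two initial atoms and expand both entries one block at a time. Whenever both take a sharp step, the term $c(\fa)c(\fa')\langle\fr_j,\fr_j\rangle_{j+1}$ vanishes, and we delete it. By Lemma~\ref{lem:sharp}(2), the other pairs produced by these two sharp steps have products of sizes summing to at most
\begin{equation}\label{eq:gain}
e^{(-2h-\beta_*+C\eta)\ell}\|\fa\|\|\fa'\| .
\end{equation}
For any other combination of steps, the corresponding sum is at most $e^{C\ell}\|\fa\|\|\fa'\|$, times a factor $e^{-\ell/\eps^2}$ for each off step in the combination.

For each pair of atoms, let $\mathsf o$ count the off steps so far on both branches, including those before $j_0$. Let $\mathsf u$ count the times from $j_0$ onwards at which the two steps were not both sharp. Define
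\[
\Sigma_j=\sum_{\text{pairs at time }j}e^{-C_3\ell\mathsf u+\mathsf o\ell/\eps^2}\|\fa\|\|\fa'\| .
\]
If $C_3$ is large, then~\eqref{eq:gain} and the bound following it give
\[
\Sigma_{j+1}\le e^{(-2h-\beta_*+C\eta)\ell}\,\Sigma_j .
\]
At time $N$, every pair satisfies $C_3\mathsf u-\mathsf o/\eps^2\le C\eta N$. If $\mathsf o\le\eps N$, this follows from Step~2. Otherwise the left side is at most $(C_3-1/\eps)N\le0$. By~\eqref{eq:pair}, the form evaluated on the two initial atoms is therefore at most
\[
Ce^{C\eta\ell N}\Sigma_N\|\psi_1\|_{\alpha'}\|\psi_2\|_{\alpha'}
\le e^{(-2h-\beta_*+C\eta)\ell N}\Sigma_{j_0}\|\psi_1\|_{\alpha'}\|\psi_2\|_{\alpha'}
\]
in absolute value. Integrate over the initial atoms and sum over their patterns, using~\eqref{eq:init}. This costs $C_\delta e^{C\ell j_0}\|\phi\|_\alpha\|\phi'\|_\alpha$. Since $j_0\le C\eta N$ and $|n-\ell N|\le2\ell$, the proposition follows.
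\end{proof}

The next lemma is used both to identify the limit and to prove optimality. It does not require $\chi>0$.

\begin{lemma}\label{lem:info}
Let $\cI=-\E\log\mu_0(g_1\circ f)$. Then $n^{-1}\log Z_{0,n}(\mu)\to-\cI$ almost surely and in $L^1$. Moreover, $\liminf_{\sigma\to0}\cI\ge h$.
\end{lemma}

\begin{proof}
For any prior probability $\nu$,
\begin{equation}\label{eq:chainrule}
\log Z_{0,n}(\nu)=\sum_{i=0}^{n-1}\log\pi_{0,i}[\nu](g_{i+1}\circ f).
\end{equation}
By martingale convergence, $\pi_{-i,0}[\mu]\to\mu_0$ weakly, almost surely. The variables $\log\pi_{-i,0}[\mu](g_1\circ f)$ therefore converge, and by~\eqref{eq:g} they are dominated by an integrable variable. Breiman's ergodic theorem for dominated convergent sequences~\cite{Br} gives the first claim.

Since $\E\log L_{0,n}(X_0)=0$, the quantity $-\E\log Z_{0,n}(\mu)$ is the mutual information between $X_0$ and $Y_1,\dots,Y_n$. Take a finite partition with $\mu$-null boundaries and with entropy $h'$ close to $h$. By the embedding assumption, the element containing $X_i$ can be recovered from $Y_{i+1},\dots,Y_{i+n_0}$ with an error probability tending to zero with $\sigma$. Fano's inequality then bounds the mutual information below by $(n-n_0)h'-n\,e(\sigma)$, where $e(\sigma)\to0$. Divide by $n$, and let $n\to\infty$, $\sigma\to0$ and $h'\to h$.
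\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\beta<\beta'<\beta_*$. By Lemma~\ref{lem:bowen}(1) and~\eqref{eq:L},
\[
Z_{a,b}(\phi)\ge e^{-(h+C\tau)n}\inf\nolimits_\fB\phi
\]
for $\phi\ge0$ and long windows. Choose $\tau$ and $\eta$ small, and then $\sigma$ small. Proposition~\ref{prop:cross} gives, for long windows and all $\phi,\phi'\ge0$,
\begin{equation}\label{eq:two}
\dist(\pi_{a,b}[\phi],\pi_{a,b}[\phi'])\le e^{-\beta'n}\,\frac{\|\phi\|_\alpha\|\phi'\|_\alpha}{\inf_\fB\phi\,\inf_\fB\phi'} .
\end{equation}

\emph{Existence of the limit.} We have $\pi_{a-1,b}[1]=\pi_{a,b}[\phi_a]$ with $\phi_a=g_a|\det Df^{-1}|$. By~\eqref{eq:g}, $\|\phi_a\|_\alpha\le C_\sigma$ and $\inf\phi_a\ge e^{-o(n)}$ for long windows. So~\eqref{eq:two} can be summed over $a$, and the limit
\[
\bar\mu_b=\lim_{a\to-\infty}\pi_{a,b}[1]
\]
exists, with error at most $e^{-(\beta'-o(1))n}$. The sequence $\bar\mu_b$ is stationary and covariant, and $\bar\mu_b$ depends only on $(Y_i)_{i\le b}$.

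If $\phi$ is continuous and positive on $\supp\mu$, then $\inf_\fB\phi$ is bounded below for long windows. Another use of~\eqref{eq:two} proves the theorem with $\bar\mu_b$ in place of $\mu_b$, uniformly over $\cP$. It remains to show that $\bar\mu_0=\mu_0$.

\emph{Comparison of the likelihoods.} Put $\bar\cI=-\E\log\bar\mu_0(g_1\circ f)$. The exponential convergence just proved and~\eqref{eq:g} imply
\[
\pi_{0,i}[1](g_{i+1}\circ f)\big/\bar\mu_i(g_{i+1}\circ f)\to1 .
\]
Hence $n^{-1}\log Z_{0,n}(m)\to-\bar\cI$ almost surely, by~\eqref{eq:chainrule}. We claim that $\bar\cI\le\cI$.

Let $B_n(x,r)=\{z:d(f^iz,f^ix)\le r,\ 0\le i\le n\}$. Given $\tau>0$, define
\[
\Gamma_n=\{x:m(B_n(x,r))\ge e^{-(h+\tau)n},\ \mu(B_n(x,2r))\le e^{-(h-\tau)n}\}.
\]
If $r$ is small, then $\mu(\Gamma_n)\ge3/4$ for large $n$. This follows from Lemma~\ref{lem:bowen}(1) and the Brin--Katok theorem~\cite{BK}, which says that $\lim_{r\to0}\liminf_n-n^{-1}\log\mu(B_n(x,r))=h$ for almost every $x$.

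By~\eqref{eq:g}, we may also take $r$ so small that, almost surely for large $n$, the function $\log L_{0,n}$ varies by at most $\tau n$ on every $B_n(x,r)$. For any $z$, the set of $x\in\Gamma_n$ with $z\in B_n(x,r)$ has $\mu$-measure at most $e^{-(h-\tau)n}$. Fubini's theorem now gives
\[
\int_{\Gamma_n}L_{0,n}\,d\mu\le e^{(h+2\tau)n}\int_{\Gamma_n}\int_{B_n(x,r)}L_{0,n}\,dm\,d\mu(x)\le e^{3\tau n}Z_{0,n}(m).
\]
The left side divided by $Z_{0,n}(\mu)$ is $\mathbb P(X_0\in\Gamma_n\mid Y_1,\dots,Y_n)$. This is at least $1/2$ with probability at least $1/2$. Lemma~\ref{lem:info} yields $\bar\cI\le\cI+3\tau$, which proves the claim.

\emph{Identification of the limit.} Regard $\mu_0(g_1\circ f)$ and $\bar\mu_0(g_1\circ f)$ as functions of $Y_1$. Up to the same constant they are probability densities, and the first is the conditional density of $Y_1$ given $(Y_i)_{i\le0}$. Thus $\bar\cI-\cI$ is their mean relative entropy. By the claim it vanishes, so the two densities agree almost surely.

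Stationarity and covariance now give $Z_{0,n_0}(\bar\mu_0)=Z_{0,n_0}(\mu_0)$ almost surely. Given the past observations, $(Y_1,\dots,Y_{n_0})$ has a positive density. Therefore the images of $\bar\mu_0$ and $\mu_0$ under the delay map have the same convolution with the law of $\sigma(\xi_1,\dots,\xi_{n_0})$. Their characteristic functions thus agree near the origin. Both images have compact support, so these functions are analytic and agree everywhere. Since the delay map is injective, $\bar\mu_0=\mu_0$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor}}\label{sec:lower}

The lower bound needs information about the posterior only on the Bowen ball of the signal. Contributions from other orbits are handled by a pigeonhole argument.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a small $\tau>0$. By Lemma~\ref{lem:info}, we may take $\sigma$ so small that $\cI>h-\tau$. Let
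\[
\varpi=L_{0,n}\,m/Z_{0,n}(m)
\]
be the posterior of the initial point under the prior $m$.

Up to a common constant, $Z_{0,n}(m)$ and $Z_{0,n}(\mu)$ are probability densities in $(Y_1,\dots,Y_n)$, and the second is the true one. So their ratio has mean one. By the Borel--Cantelli lemma, $Z_{0,n}(m)\le n^2Z_{0,n}(\mu)$ for large $n$. Lemma~\ref{lem:info}, \eqref{eq:L} and Lemma~\ref{lem:bowen}(1) then give
\begin{equation}\label{eq:minor}
\varpi\ge e^{-C\tau n}\nu,
\end{equation}
where $\nu$ is normalised volume on the set $\fB$ of the window $(0,n)$. We claim that, almost surely for large $n$,
\begin{equation}\label{eq:cov}
\sup\{|\Cov_\varpi(\phi,\psi\circ f^n)|:\|\phi\|_\alpha\le1,\ \|\psi\|_{\alpha'}\le1\}\ge e^{-(\beta_*+C\tau)n}.
\end{equation}

Suppose first that $\beta_*=\alpha\chi_u$, and let $j$ be the number of nonnegative exponents. Put $r=e^{-C_4\tau n}$ with $C_4$ large, and $r'=re^{-\chi_un}$. Cover $M$ by at most $Cr^{-d}$ balls $B_i$ of radius $r$ whose doubles have bounded overlap. Define
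\[
A_i=\fB\cap f^{-n}B_i,\qquad \psi_i=(1-d(\cdot,B_i)/r)^+,\qquad \phi_i=(1-d(\cdot,A_i)/r')^+,
\]
with $\phi_i=0$ if $A_i$ is empty. Then $\sum_i\psi_i\le C$. If $\phi_i(y)>0$, then $B_i$ meets $f^n(\fB\cap B(y,r'))$. So Lemma~\ref{lem:bowen} gives
\[
\sum_i\phi_i\le r^{1-j}e^{C\tau n},\qquad \nu(A_i)\le r^je^{C\tau n},
\]
with $C$ independent of $C_4$.

Let $J=\{i:\varpi(\psi_i\circ f^n)\le r^{j-1/2}\}$. At most $Cr^{1/2-j}$ indices lie outside $J$. The corresponding sets $A_i$ have total $\nu$-measure at most $Cr^{1/2}e^{C\tau n}\le1/2$. Since $\phi_i\cdot\psi_i\circ f^n=1$ on $A_i$, it follows from~\eqref{eq:minor} that
\[
\sum_{i\in J}\Cov_\varpi(\phi_i,\psi_i\circ f^n)\ge\tfrac12e^{-C\tau n}-r^{1/2}e^{C\tau n}\ge\tfrac14e^{-C\tau n},
\]
provided $C_4$ is large enough. Hence one of these covariances is at least $r^de^{-C\tau n}$. As $\|\phi_i\|_\alpha\|\psi_i\|_{\alpha'}\le Cr^{-2}e^{\alpha\chi_un}$, this proves~\eqref{eq:cov}.

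Suppose next that $\beta_*=\alpha'\chi_s<\alpha\chi_u$. Then no exponent vanishes, and $\chi_s$ is the smallest nonnegative exponent of $f^{-1}$. The set $f^n\fB$ is the Bowen ball of $f^{-1}$ along the reversed window. The Jacobian of $f^n$ varies by a bounded factor on $\fB$, because $ne^{-5\tau n}\to0$. So~\eqref{eq:minor} also holds for $f^n_*\varpi$ and normalised volume on $f^n\fB$. The preceding argument for $f^{-1}$, with the roles of $\phi$ and $\psi$ exchanged, proves~\eqref{eq:cov} again.

If $\|\phi\|_\alpha\le1$, then $1$ and $2+\phi$ belong to $\cP$, and
\[
\pi_{0,n}[2+\phi](\psi)-\pi_{0,n}[1](\psi)=\frac{\Cov_\varpi(\phi,\psi\circ f^n)}{2+\varpi(\phi)} .
\]
By the triangle inequality, $6D_n$ is at least the left side of~\eqref{eq:cov}. Choosing $\tau$ with $\beta_*+C\tau<\beta$ gives the first assertion.

With this choice, the bilinear forms $e^{\beta n}\Cov_\varpi(\phi,\psi\circ f^n)$ have unbounded norms. By the uniform boundedness principle, they are unbounded at one fixed pair $(\phi,\psi)$, and we may assume $\|\phi\|_\alpha\le1$. The second assertion then holds for at least one of the priors $1$ and $2+\phi$.
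\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bound is Theorem~\ref{thm:lower}. The upper bound follows from Theorem~\ref{thm:upper} if $\beta_*>0$, and from $D_n\le2$ if $\beta_*=0$. Finally, $\beta_*>0$ exactly when no Lyapunov exponent vanishes.
\end{proof}

\end{document}
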